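\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}

\title{\bf The number of genus one reflection factorizations\\ in a finite Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goulden, Jackson and Vainshtein counted the simple coverings of the sphere by the torus, and conjectured a formula, since proved, for coverings with one arbitrary branch point. These are counts of genus one factorizations in the symmetric group. We give one explicit formula for the number of genus one factorizations into reflections of any element of any finite Coxeter group. Neither the formula nor its proof uses the classification of these groups. The genus zero formula of Douvropoulos, Lewis and Morales, which was established case by case, receives a uniform proof for these groups on the way. For the identity element we also reduce genus $g$ to genera at most $g/2$, which gives explicit formulas up to genus three.
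\end{abstract}

\section{Introduction}

\subsection{Background and new results}

Let $\alpha$ be a partition of $n$ with $m$ parts. Consider the coverings of the sphere by a surface of genus $g$ that have ramification type $\alpha$ over one point and are simple elsewhere. Hurwitz~\cite{Hu} reduced their enumeration to that of the transitive factorizations of a fixed permutation of type $\alpha$ into $n+m+2g-2$ transpositions. Write the number of these factorizations as
\[
(n+m+2g-2)!\,\prod_{j=1}^m\frac{\alpha_j^{\alpha_j}}{(\alpha_j-1)!}\;f^{(g)}_m(\alpha).
\]
Hurwitz found that $f_m^{(0)}=n^{m-3}$. Goulden, Jackson and Vainshtein~\cite{GJV} conjectured that
\begin{equation}\label{eGJV}
f^{(1)}_m(\alpha)=\frac1{24}\Big(n^m-n^{m-1}-\sum_{i=2}^m(i-2)!\,e_i(\alpha)\,n^{m-i}\Big),
\end{equation}
where the $e_i$ are the elementary symmetric functions, and proved this for $\alpha=(1^n)$ and for $m\le6$. The general case is due to Goulden and Jackson~\cite{GJ} and to Vakil~\cite{V}. In every genus $f_m^{(g)}$ is a Hodge integral~\cite{ELSV}. Recent work has treated the expansion of its top degree part in the $e_i$~\cite{EL,EM} and the denominators of such integrals~\cite{Hol}.

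The factorization problem makes sense in any finite Coxeter group. Let $W$ be a finite group generated by reflections of a Euclidean space $V$ of dimension $\ell\ge1$, with no nonzero fixed vector. For each reflection choose a root $\beta$ with $\ip\beta\beta=2$, and call the reflection $s_\beta$. Let $\Phi$ be the set of chosen roots; nothing below depends on their signs. For $w\in W$ let $\rk w$ be the rank of $1-w$, and put
\[
r=\rk w,\qquad d=\ell-r.
\]
A factorization of $w$ into reflections is \emph{spanning} if its roots span $V$, and \emph{full} if its factors generate $W$. In the symmetric group both words mean transitive, and $\ell=n-1$, $d=m-1$. A spanning factorization has length $\ell+d+2g$ for an integer $g\ge0$, its \emph{genus} (Lemma~\ref{Lgenus}). Let $c_g(w)$ be the number of spanning factorizations of $w$ of genus $g$, and let
\[
F_g(w)=\frac{c_g(w)}{(\ell+d+2g)!}.
\]

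For Coxeter elements these numbers are known in every genus, by Chapuy and Stump~\cite{CS}; see~\cite{D} for a uniform proof. For other elements they can be computed one group at a time. The infinite families reduce to the symmetric group~\cite{DLM1,PR}, and the exceptional groups can be handled with character tables. In genus zero there is a uniform formula, due to Douvropoulos, Lewis and Morales~\cite{DLM3}.

To state it, define a \emph{frame} for $w$ to be an ordered basis $(\beta_1,\dots,\beta_\ell)$ of $V$, taken from $\Phi$, with $s_{\beta_1}\cdots s_{\beta_r}=w$. Let $y_1,\dots,y_\ell$ be its Gram--Schmidt orthonormalization, and put $b_{ij}=\ip{y_i}{\beta_j}$. Then
\begin{equation}\label{eDLM}
F_0(w)=\frac1{r!\,d!}\sum_{\text{frames}}\ \prod_{j>r}\frac1{b_{jj}^2}.
\end{equation}
The formula in~\cite{DLM3} is the version of this for full factorizations of parabolic quasi-Coxeter elements, and it covers well generated complex groups as well. Its proof goes through the classification, with a computer calculation for the exceptional groups. We know of no such formula in positive genus.

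Our main result extends~\eqref{eGJV} to every element of every finite Coxeter group. For a frame, let $V_i$ be the span of $\beta_1,\dots,\beta_i$, and put
\[
\kappa_i=\sum_{\gamma\in\Phi\cap V_i,\ \gamma\notin V_{i-1}}\frac1{\ip{\gamma}{y_i}^2}.
\]

\begin{theorem}\label{Tmain}
For every finite Coxeter group $W$ and every $w\in W$,
\begin{align*}
F_1(w)=\frac1{r!\,d!}\sum_{\rm frames}\Big(\prod_{j>r}\frac1{b_{jj}^2}\Big)
\Bigg[&\sum_{i=1}^r\frac{i(i+1)\,\kappa_i}{(r+1)(r+2)}\prod_{j>r}\Big(1+\frac{2b_{ij}^2}{b_{jj}^2}\Big)\\
&+\frac{d\,\kappa_{r+1}}{6}\prod_{j>r+1}\Big(1+\frac{3b_{r+1,j}^2}{b_{jj}^2}\Big)\Bigg],
\end{align*}
where the last term is omitted if $d=0$. To count full factorizations instead, expand each $\kappa_i$ and keep the terms for which $s_{\beta_1},\dots,s_{\beta_\ell},s_\gamma$ generate $W$.
\end{theorem}

Simple coverings correspond to $w=1$. Here $r=0$, $b_{11}^2=2$ and $\kappa_1=1/2$, so we obtain the following extension of \cite[Theorem 1.1]{GJV}.

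\begin{corollary}\label{Cid}
Summing over all ordered bases of $V$ taken from $\Phi$,
\[
c_1(1)=\frac{(2\ell+2)!}{24\,(\ell-1)!}\sum_{\beta_1,\dots,\beta_\ell}\ \prod_{j=2}^\ell\frac{b_{jj}^2+3b_{1j}^2}{b_{jj}^4}.
\]
\end{corollary}

For the identity we can also treat higher genera. We write $[z^j]$ for coefficient extraction.

\begin{theorem}\label{Thigh}
Let $g\ge0$ and $p=\ell+g$. Then
\[
F_g(1)=(-1)^p\sum_{w,h}\frac kp\binom{2p-k-1}{p-1}F_h(w)\,[z^{2p-k}]\frac{(1-e^z)^\ell}{\det(1-e^zw)},
\]
where $k=2\ell-\rk w+2h$, and the sum is over the $w\in W$ and $h\ge0$ with $k\le p$.
\end{theorem}

Only $h\le g/2$ occurs in this sum. Together with~\eqref{eDLM} and Theorem~\ref{Tmain}, it therefore gives explicit uniform formulas for $c_2(1)$ and $c_3(1)$. We do not obtain a formula for arbitrary $w$ in genus $g\ge2$, and we do not treat complex reflection groups.

\subsection{The method and the organization of the paper}

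In place of a cut-and-join equation we use the action of the braid group on factorizations. Section~\ref{Sbraid} lifts this action to vector spaces that carry an alternating form of rank $2g$. The construction is the familiar one for Seifert forms and distinguished bases~\cite{AGV}. In genus zero the form vanishes, and Section~\ref{Szero} deduces~\eqref{eDLM}.

In genus one the exterior square of the form vanishes. Section~\ref{Squartic} turns this, by Stokes' theorem, into a relation between numbers of factorizations. The idea is borrowed from the vanishing of the $(g+1)$st power of the theta class on moduli spaces of curves~\cite{Ha,RW}, and the correction that we meet at double points resembles that of~\cite{BKK}. Section~\ref{Srec} converts the relation into a recurrence, and Section~\ref{Ssolve} solves the recurrence. Section~\ref{Shigh} proves Theorem~\ref{Thigh}. Some examples are worked out in the Appendix.

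\section{Factorizations and the braid group}\label{Sbraid}

Let $T=(s_1,\dots,s_k)$ be a sequence of reflections, with roots $\beta_1,\dots,\beta_k$. Write $w_T$ for its product and $U_T$ for the span of its roots. Let $\Lambda_T$ be the external direct sum of the lines $\R\beta_i$, let $e_i$ denote $\beta_i$ in the $i$th summand, and define $\pi\colon\Lambda_T\to U_T$ by $\pi e_i=\beta_i$. Define a nondegenerate bilinear form on $\Lambda_T$ by
\[
S(e_i,e_j)=\ip{\beta_i}{\beta_j}\ \ (i<j),\qquad S(e_i,e_i)=1,\qquad S(e_i,e_j)=0\ \ (i>j).
\]
Then $S(a,b)+S(b,a)=\ip{\pi a}{\pi b}$, so $S$ is alternating on $\ker\pi$. Let its rank there be $2g$, and call $g$ the genus of $T$.

Define an injective map $\iota\colon U_T\to\Lambda_T$ by $S(a,\iota v)=\ip{\pi a}v$. Lift $s_i$ to the reflection $\tilde s_ia=a-\ip{\pi a}{\beta_i}e_i$ of $\Lambda_T$, and put $\tilde w=\tilde s_1\cdots\tilde s_k$. The next lemma is a form of results in~\cite{How,Sc}.

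\begin{lemma}\label{Lgenus}
We have $1-\tilde w=\iota\pi$, and
\begin{equation}\label{eRH}
k=2\dim U_T-\rk w_T+2g.
\end{equation}
\end{lemma}

\begin{proof}
Apply $\tilde s_k,\dots,\tilde s_1$ in turn to $b\in\Lambda_T$. This gives $b-\tilde wb=\sum t_ie_i$, where
$t_i=\ip{\beta_i}{\pi b}-\sum_{j>i}t_j\ip{\beta_i}{\beta_j}$.
Thus $S(e_i,b-\tilde wb)=\ip{\beta_i}{\pi b}$, which is the first claim. It follows that $\pi\iota=1-w_T$ on $U_T$.

By dimension, $\iota(U_T)$ is the set of all $b$ with $S(\ker\pi,b)=0$. The radical of $S$ on $\ker\pi$ is therefore $\iota(U_T\cap\Fix w_T)$, of dimension $\dim U_T-\rk w_T$. Since $\dim\ker\pi=k-\dim U_T$, we obtain~\eqref{eRH}.
\end{proof}

A \emph{flat} is a subspace $U$ spanned by roots. Its \emph{components} are its irreducible summands under the group $W_U$ generated by the reflections with roots in $U$. They are mutually orthogonal, and every root in $U$ lies in one of them. A sequence that spans $U$ is a shuffle of sequences that span the components, and its genus is the sum of their genera. So a sequence of genus one has its genus \emph{in} one definite component.

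We write $U'\lessdot U$ if the flat $U'$ is a hyperplane of the flat $U$. The \emph{normal} of this pair is a unit vector $y\in U$ orthogonal to $U'$. Since $U'$ is the sum of its intersections with the components of $U$, the normal lies in one component of $U$. That component contains all the roots in $U\setminus U'$.

The braid group $B_k$ acts on sequences by the Hurwitz moves
\[
\sigma_i\colon(s_i,s_{i+1})\mapsto(s_is_{i+1}s_i,\,s_i),
\]
which preserve $w_T$ and $U_T$. Apply a braid $\sigma$ in the same way to $(\tilde s_1,\dots,\tilde s_k)$. The root lines of the resulting reflections form a new direct sum decomposition of $\Lambda_T$, and $\pi$ maps them isomorphically to the root lines of $\sigma T$. This defines isomorphisms $\sigma\colon\Lambda_T\to\Lambda_{\sigma T}$ that respect composition and commute with $\pi$. They also preserve $S$. Indeed, $\sigma_i$ replaces $(e_i,e_{i+1})$ by $(e_{i+1}-\ip{\beta_i}{\beta_{i+1}}e_i,\,e_i)$, and $S$ is upper unitriangular in the new basis too.

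For an interval $I$ of positions, let $\tau_I$ be the full twist of the strands in $I$. It conjugates each $s_i$, $i\in I$, by the product $w_I$ of these reflections. Let $P_I$ be the orthogonal projection onto $\Fix w_I$. For $a\in\Lambda_T$ let $a_I$ be its part in the summands indexed by $I$, and put
\[
h_I(a)=|P_I\pi a_I|^2.
\]

\begin{lemma}\label{Ltwist}
The braid $\tau_I^{|W|}$ fixes $T$ and acts on $\Lambda_T$ as $1+|W|N_I$, where
\[
N_I^2=0,\qquad \pi N_I=0,\qquad S(a,N_Ia)=h_I(a).
\]
\end{lemma}

\begin{proof}
First let $I=\{1,\dots,k\}$, and put $N_I=\iota P_I\pi$. The three properties follow from the definition of $\iota$ and from $\pi\iota=1-w_T$. By Lemma~\ref{Lgenus},
\[
1-\tilde w^{|W|}=\iota\,(1+w_T+\dots+w_T^{|W|-1})\,\pi=|W|N_I.
\]
The braid sends $\tilde w^{|W|}e_i$ to $e_i$, so it acts as $1+|W|N_I$.

For general $I$, apply this to the subsequence indexed by $I$. The braid fixes the other summands, and they are $S$-orthogonal to $N_Ia$ because $\pi N_Ia=0$.
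\end{proof}

Now fix $x\in U_T\cap\Fix w_T$, and define
\[
A_T=\pi^{-1}(x),\qquad H_I=H_I(T)=\min_{a\in A_T}h_I(a).
\]
On $A_T$ we have $h_{1\dots k}=|x|^2$. If $s_1\ne s_2$, then $h_{12}=0$. If $T=(s_\beta,s_\beta,T')$, write $\pi a_{12}=\lambda\beta$. Then
\begin{equation}\label{eh}
h_{12}=2\lambda^2,\qquad h_{123}=\Big(1-\tfrac14\ip\beta{\beta_3}^2\Big)h_{12},
\end{equation}
and there are two cases.
\begin{itemize}
\item[(i)] If $\beta\in U_{T'}$, then $T'$ has genus $g-1$. The function $\lambda$ takes every real value on $A_T$, and $H_{12}=0$.
\item[(ii)] Otherwise $U_{T'}\lessdot U_T$, with normal $y\in\Fix w_T$, and $T'$ has genus $g$. In this case $\lambda=\ip xy/\ip\beta y$ on all of $A_T$.
\end{itemize}

\section{Genus zero}\label{Szero}

\begin{proposition}\label{Pzero}
Let $k\ge2$, and let $\mathcal T$ be a $B_k$-stable set of sequences of genus zero with product $w$ and span $U$. For $x\in U\cap\Fix w$,
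\[
|x|^2\,|\mathcal T|=\binom k2\sum_{T\in\mathcal T}H_{12}.
\]
\end{proposition}

\begin{proof}
Since $S$ vanishes on $\ker\pi$, the linear function $\phi_T(v)=S(a,v)$ on $\ker\pi$ does not depend on $a\in A_T$. These functions are preserved by the braid group. Choose points $a_T\in A_T$ and put
\[
\phi(\sigma)=\sum_{T\in\mathcal T}\phi_{\sigma T}(\sigma a_T-a_{\sigma T}).
\]
The identity $\sigma\sigma'a_T-a_{\sigma\sigma'T}=\sigma(\sigma'a_T-a_{\sigma'T})+(\sigma a_{\sigma'T}-a_{\sigma\sigma'T})$ shows that $\phi$ is a homomorphism from $B_k$ to $\R$. It is therefore a multiple of the exponent sum, and $\phi(\tau_{1\dots k})=\binom k2\phi(\tau_{12})$.

By Lemma~\ref{Ltwist}, $\phi(\tau_I)=\sum_Th_I(a_T)$. Case (i) cannot occur in genus zero, so $h_{12}(a_T)=H_{12}$.
\end{proof}

Fix $w$, and let $U_0$ be the image of $1-w$. Every factorization of $w$ has span containing $U_0$. For a flat $U\supseteq U_0$ put $d(U)=\dim U-r$. Let $F_g(U)$ be the number of genus $g$ factorizations of $w$ with span $U$, divided by the factorial of their length. For $U'\lessdot U$ with normal $y$, put
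\[
\kappa(U',U)=\sum_{\beta\in\Phi\cap U,\ \beta\notin U'}\frac1{\ip\beta y^2}.
\]
Sum Proposition~\ref{Pzero} over the vectors $x$ of an orthonormal basis of $U\cap\Fix w$. By case (ii) we get
\begin{equation}\label{erec0}
d(U)\,F_0(U)=\sum_{U_0\subseteq U'\lessdot U}\kappa(U',U)\,F_0(U').
\end{equation}
Iterating this from $V$ down to $U_0$ proves~\eqref{eDLM}.

\section{A quartic relation in genus one}\label{Squartic}

\begin{proposition}\label{Pone}
Let $k\ge4$, and let $\mathcal T$ be a $B_k$-stable set of sequences of genus one with product $w$ and span $U$. For $x\in U\cap\Fix w$,
\begin{multline}\label{equartic}
\sum_{T\in\mathcal T}\bigg(|x|^4+\binom k2H_{12}\Big(H_{12}-2|x|^2-(k-2)(H_{12}-H_{123})\Big)+6\binom k4H_{12}H_{34}\bigg)\\
=4\binom k4\sum{}'\frac{\ip xy^4}{\ip\beta y^2\ip\gamma y^2}.
\end{multline}
The last sum is over the $(s_\beta,s_\beta,s_\gamma,s_\gamma,T'')\in\mathcal T$ with $U_{T''}\lessdot U$ and $\beta,\gamma\notin U_{T''}$, and $y$ is the normal of $U_{T''}\lessdot U$.
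\end{proposition}

\begin{proof}
\emph{Step 1: a complex surface.}
Intersect the hyperplanes $z_i=z_j$ of $\mathbb C^k$ with a general affine plane. Complete the plane by a line $E_\infty$, and blow up the points at which three of the $z_i$ coincide. This gives a compact surface $M$ with a normal crossing divisor $E$. The components $E_{ij}$, $E_{ijl}$, $E_\infty$ of $E$ have self-intersection $3-k$, $-1$, $1$ respectively.

A loop in $M\setminus E$ is a braid. The table lists the crossings of $E$, together with the positive loops around their two branches, up to simultaneous conjugation in $B_k$.
\[
\begin{array}{c|c|c}
\text{crossing}&\text{number}&\text{loops}\\ \hline
E_{ij}\cap E_\infty&\binom k2&\tau_{12},\ \tau_{1\dots k}^{-1}\\[2pt]
E_{ij}\cap E_{ijl}&3\binom k3&\tau_{12},\ \tau_{123}\\[2pt]
E_{ij}\cap E_{lm}&3\binom k4&\tau_{12},\ \tau_{34}
\end{array}
\]
The braid action defines a covering of $M\setminus E$ with fibre $\mathcal T$. On this covering the spaces $\Lambda_T$ form a flat vector bundle $(\Lambda,\nabla)$, with $S$ and $\pi$ parallel, and the spaces $A_T$ form a flat affine subbundle $A$. All sections, forms and integrals below are taken on the covering, and $\Sigma$ denotes summation over its sheets.

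Let $Y$ be the boundary of a regular neighbourhood of $E$. We use its standard description by plumbing~\cite{Mu}. For each component $E_\mu$ there is a principal $\R/\mathbb Z$-bundle $Y_\mu$, whose base is $E_\mu$ with small discs around the crossings removed. For each crossing $E_\mu\cap E_\nu$ there is a neck $[0,1]\times(\R/\mathbb Z)^2$, with coordinates $(t,\theta_\mu,\theta_\nu)$, attached to $Y_\mu$ at $t=0$ and to $Y_\nu$ at $t=1$. Here $\theta_\mu$ is the angle around $E_\mu$.

The neck is oriented by $dt\wedge d\theta_\mu\wedge d\theta_\nu$, and $Y_\mu$ is oriented as fibre times base. Choose a connection form $\eta_\mu$ on $Y_\mu$ that equals $d\theta_\mu$ near the necks. The integral of $d\eta_\mu$ over the base is $-E_\mu^2$.

\smallskip
\emph{Step 2: Stokes' theorem.}
For a smooth section $a$ of $A$, put $\psi=-S(a,\nabla a)$. The form $\nabla a$ takes values in $\ker\pi$, where $S$ is alternating of rank two. Hence locally $d\psi=df_1\wedge df_2$ for two functions $f_1,f_2$, and $d\psi\wedge d\psi=0$.

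The fibres of $A$ are affine spaces, so any section over $Y$ extends over the complement of the neighbourhood of $E$. Thus for every section over $Y$,
\begin{equation}\label{estokes}
\int_Y\psi\wedge d\psi=0.
\end{equation}

\smallskip
\emph{Step 3: the choice of section.}
By Lemma~\ref{Ltwist}, transport $|W|$ times around $E_\mu$ is a parallel automorphism $1+|W|N_\mu$ of $\Lambda$ over $Y_\mu$ and the adjacent necks. Put $h_\mu(a)=S(a,N_\mu a)$. On a fibre of $A$ this is one of the functions $h_I$, except that $h_\infty=-|x|^2$. Its minimum $H_\mu$ is locally constant. The points at which the minimum is attained form a flat affine subbundle $A^\mu$.

Define the \emph{$\mu$-flow} on $\Lambda$ to be parallel transport through the angle $\theta$ around $E_\mu$, followed by $1-\theta N_\mu$. The map $1-\theta N_\mu$ preserves $S$ whenever $\theta$ is a multiple of $|W|$, and hence for all $\theta$. So the flow has period $|W|$ and preserves $\nabla$, $S$, $\pi$ and $h_\mu$. Over a neck the two flows commute, and each preserves both $h_\mu$ and $h_\nu$. Invariant sections can therefore be obtained by averaging.

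On each neck choose sections $a_0$ of $A^\mu$ and $a_1$ of $A^\nu$ that are invariant under both flows and parallel in the $t$ direction. Put $a=(1-\rho(t))a_0+\rho(t)a_1$, where $\rho$ is smooth, $\rho=0$ near $t=0$, and $\rho=1$ near $t=1$. Extend $a$ over each $Y_\mu$ as a section of $A^\mu$ that is invariant under the $\mu$-flow. Invariance means that $\nabla_{\partial/\partial\theta_\mu}a=-N_\mu a$, so $\psi(\partial/\partial\theta_\mu)=h_\mu(a)$. On each neck the quantities
\[
\epsilon_\mu=h_\mu(a_1)-H_\mu,\qquad \epsilon_\nu=h_\nu(a_0)-H_\nu
\]
are locally constant.

\smallskip
\emph{Step 4: the integrals.}
On $Y_\mu$ we have $\psi=H_\mu\eta_\mu+\psi'$, where $\psi'$ is invariant and horizontal. At a boundary torus, $\psi'=(H_\nu+\epsilon_\nu)\,d\theta_\nu$. Now $\psi\wedge d\psi=H_\mu\eta_\mu\wedge(H_\mu d\eta_\mu+d\psi')$, and the boundary circles of the base are oriented by $-d\theta_\nu$. Therefore
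\[
\int_{Y_\mu}\psi\wedge d\psi=-E_\mu^2\,\Sigma H_\mu^2-\sum_{\nu}\Sigma\,H_\mu(H_\nu+\epsilon_\nu),
\]
where $E_\nu$ runs over the components that cross $E_\mu$.

On a neck, $\psi=h_\mu(a)\,d\theta_\mu+h_\nu(a)\,d\theta_\nu+f(t)\,dt$ for some function $f$. The functions $h_\mu$ and $h_\nu$ are quadratic, with minima at $a_0$ and $a_1$, so
\[
h_\mu(a)=H_\mu+\epsilon_\mu\rho^2,\qquad h_\nu(a)=H_\nu+\epsilon_\nu(1-\rho)^2.
\]
The neck therefore contributes
\[
\Sigma\int_0^1(h_\nu\,dh_\mu-h_\mu\,dh_\nu)=\Sigma\big(H_\nu\epsilon_\mu+H_\mu\epsilon_\nu+\tfrac13\epsilon_\mu\epsilon_\nu\big).
\]
So~\eqref{estokes} reads
\begin{equation}\label{eplumb}
\sum_\mu E_\mu^2\,\Sigma H_\mu^2+2\sum_{\text{crossings}}\Sigma\,H_\mu H_\nu=\frac13\sum_{\text{crossings}}\Sigma\,\epsilon_\mu\epsilon_\nu.
\end{equation}

\smallskip
\emph{Step 5: the right side of~\eqref{eplumb}.}
The product $\epsilon_\mu\epsilon_\nu$ vanishes if $h_\mu$ or $h_\nu$ is constant on $A_T$. This disposes of the crossings on $E_\infty$. If $h_{12}$ is not constant, we are in case (i), and~\eqref{eh} shows that $h_{123}$ vanishes wherever $h_{12}$ is minimal. This disposes of the crossings $E_{ij}\cap E_{ijl}$.

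Suppose finally that neither $h_{12}$ nor $h_{34}$ is constant. Then $T=(s_\beta,s_\beta,s_\gamma,s_\gamma,T'')$, and $U_{T''}$ together with either one of $\beta,\gamma$ spans $U$. By~\eqref{eRH}, $T''$ is too short to span $U$. So $T$ is one of the sequences in $\sum'$. For these $H_{12}=H_{34}=0$. Where $h_{34}=0$ we have $\pi a_{12}=\beta\,\ip xy/\ip\beta y$, and similarly with the two pairs exchanged. Hence
\[
\epsilon_{12}=\frac{2\ip xy^2}{\ip\beta y^2},\qquad \epsilon_{34}=\frac{2\ip xy^2}{\ip\gamma y^2},
\]
and the right sides of~\eqref{eplumb} and~\eqref{equartic} agree.

\smallskip
\emph{Step 6: the left side of~\eqref{eplumb}.}
By Step 1 it is the sum over $\mathcal T$ of
\[
|x|^4+\binom k2H_{12}\big((3-k)H_{12}-2|x|^2\big)+\binom k3H_{123}\big(6H_{12}-H_{123}\big)+6\binom k4H_{12}H_{34}.
\]
It remains to show that $\Sigma H_{123}^2=3\,\Sigma H_{12}H_{123}$.

Let $\mathcal O$ be an orbit of $B_3$, acting on the first three positions. Then $H_{123}$ is constant on $\mathcal O$, and we may assume that it is not zero. So $s_1s_2s_3$ fixes a vector $x'\ne0$ in the span of $\beta_1,\beta_2,\beta_3$. By~\eqref{eRH} the triple $(s_1,s_2,s_3)$ has genus zero. Let $H'_I$ denote the minima for this triple and the vector $x'$. Proposition~\ref{Pzero} gives
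\[
|\mathcal O|=3\sum_{\mathcal O}H'_{12}/H'_{123}.
\]
But $H'_{12}/H'_{123}=H_{12}/H_{123}$. If $s_1=s_2$ this follows from~\eqref{eh}, and otherwise both ratios are zero. Multiplying by $H_{123}^2$ completes the proof.
\end{proof}

\section{A recurrence in genus one}\label{Srec}

Fix $w$. For a component $C$ of a flat $U\supseteq U_0$, let $F_1(U,C)$ be the part of $F_1(U)$ that comes from factorizations with their genus in $C$. Introduce independent symbols $[U]$ and $[U,C]$, of degree $d(U)$, and put
\[
\bF_0=\sum_UF_0(U)\,[U],\qquad \bF_1=\sum_{U,C}F_1(U,C)\,[U,C].
\]
If $v$ is a unit vector in $C$, we also write $[U,v]$ for $[U,C]$.

For $U'\lessdot U$ with normal $y$, define a quadratic form on $U'$ by
\[
\omega(U',U;v)=\sum_{\beta\in\Phi\cap U,\ \beta\notin U'}\frac{\ip\beta v^2}{\ip\beta y^4}.
\]
It is invariant under $W_{U'}$, so it is constant on the unit vectors of each component of $U'$. We may therefore define linear operators by
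\begin{align*}
K[U']&=\sum\kappa(U',U)\,[U],& K[U',v]&=\sum\kappa(U',U)\,[U,v],\\
Q[U']&=\sum\kappa(U',U)^2\,[U,y],& L[U',v]&=\sum\omega(U',U;v)\,[U,v],
\end{align*}
where the sums are over the $U$ with $U'\lessdot U$. Let $\Delta$ multiply each symbol by its degree, and put
\[
D_a=\Delta-K-aL.
\]
In this notation~\eqref{erec0} says that $(\Delta-K)\bF_0=0$.

\begin{proposition}\label{Prec}
$D_3\,(D_0+2)\,\bF_1=\tfrac12\,Q\,\bF_0$.
\end{proposition}

\begin{proof}
We compare coefficients of $[U,C]$. Both vanish if $d(U)=0$. Otherwise apply Proposition~\ref{Pone} to the factorizations counted by $F_1(U,C)$, divide by $k!$, and average over a standard Gaussian vector $x$ in $U\cap\Fix w$. For orthonormal $y,y'$ in this space, the averages of
\[
|x|^4,\qquad |x|^2\ip xy^2,\qquad \ip xy^4,\qquad \ip xy^2\ip x{y'}^2,\qquad \ip xy^3\ip x{y'}
\]
are $d(U)(d(U)+2)$, $d(U)+2$, $3$, $1$ and $0$. On the right of~\eqref{equartic} the genus is in the component that contains $y$, so this side becomes the coefficient of $\frac12Q\bF_0$. On the left, $H_{12}$ vanishes except in case (ii).

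The terms $|x|^4$ and $-2|x|^2H_{12}$ give the coefficient of
\begin{equation}\label{eterm1}
\Delta(\Delta+2)\bF_1-2(\Delta+2)K\bF_1.
\end{equation}

Next consider $H_{12}^2-(k-2)H_{12}(H_{12}-H_{123})$. For $T=(s_\beta,s_\beta,T')$ in case (ii) it equals $\lambda^4\big(4-(k-2)\ip\beta{\beta_3}^2\big)$. Let $T'$ have span $U'\lessdot U$ and genus in $C'\subseteq C$. For a component $B$ of $U'$, let $\omega_B$ be the value of $\omega(U',U;\cdot)$ on the unit vectors of $B$, and let $k_B$ be the number of roots of $T'$ in $B$. By~\eqref{eRH}, $k_B$ is determined by $U'$ and $C'$. The proportion of these $T'$ whose first root is in $B$ is $k_B/(k-2)$. Since $\ip\beta\beta=2$, we also have
\[
2\sum_\beta\ip\beta y^{-4}=\kappa(U',U)+\sum_B\omega_B\dim B.
\]
So the contribution of $(U',C')$ is
\begin{equation}\label{eterm2}
3\Big(\kappa(U',U)-\sum_B(k_B-\dim B)\,\omega_B\Big)F_1(U',C').
\end{equation}

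Finally, $H_{12}H_{34}$ vanishes unless $T=(s_\beta,s_\beta,s_\gamma,s_\gamma,T'')$, where $U''=U_{T''}$ has codimension two in $U$. Let $U'=U''+\R\gamma$, and let $y'$ and $y$ be the normals of $U''\lessdot U'$ and $U'\lessdot U$. Then $H_{12}H_{34}=4\lambda^2\lambda'^2$, where
\[
\lambda=\frac{\ip xy}{\ip\beta y},\qquad \lambda'=\frac{\ip{x-\lambda\beta}{y'}}{\ip\gamma{y'}}.
\]
The sequences with given $U''\lessdot U'$, and with the genus of $T''$ in $C''\subseteq C$, therefore contribute
\begin{equation}\label{eterm3}
\big(\kappa(U',U)+3\,\omega(U',U;y')\big)\,\kappa(U'',U')\,F_1(U'',C'').
\end{equation}

The terms without $\omega$ in~\eqref{eterm1}, \eqref{eterm2} and~\eqref{eterm3} add up to
\[
\big(\Delta(\Delta+2)-(2\Delta+1)K+K^2\big)\bF_1=D_0(D_0+2)\bF_1.
\]
For fixed $(U',C')$, the coefficient of $-3\omega_B$ is
\begin{equation}\label{ebracket}
(k_B-\dim B)\,F_1(U',C')-\sum_{U''\lessdot U',\ y'\in B}\ \sum_{C''\subseteq C'}\kappa(U'',U')\,F_1(U'',C'').
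\end{equation}
Our normalized numbers are multiplicative over components. If $B\ne C'$, the factor that belongs to $B$ has genus zero, and~\eqref{ebracket} vanishes by~\eqref{erec0} applied to $W_B$. So the value of~\eqref{ebracket} for $B=C'$ equals its sum over all $B$. Since $\sum_B(k_B-\dim B)=d(U')+2$, this sum is the coefficient of $[U',C']$ in $(D_0+2)\bF_1$. Thus the terms with $\omega$ add up to $-3L(D_0+2)\bF_1$, and the result follows.
\end{proof}

\section{The proof of Theorem~\ref{Tmain}}\label{Ssolve}

The recurrence can be solved because of two commutation relations.

\begin{lemma}\label{Lcomm}
We have $LK=(K+L)L$ and $QK=(K+5L)Q$.
\end{lemma}

\begin{proof}
We compare matrix entries from a flat $U''$ to a flat $U\supset U''$ of dimension two more. The flats strictly between them are $U_i=U''+\R z_i$, $i=1,2,\dots$, where $z_i$ is a unit vector at angle $\theta_i$ in the plane orthogonal to $U''$ in $U$. Each root in $U\setminus U''$ lies in exactly one $U_i$. Put $\theta_{ij}=\theta_i-\theta_j$ and $m_i=\kappa(U'',U_i)$. Grouping the roots by the flat that contains them gives
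\[
k_i:=\kappa(U_i,U)=\sum_{j\ne i}\frac{m_j}{\sin^2\theta_{ij}},\qquad
\omega_i:=\omega(U_i,U;z_i)=\sum_{j\ne i}\frac{m_j\cos^2\theta_{ij}}{\sin^4\theta_{ij}}.
\]

For the first relation, let $v$ be a unit vector in a component of $U''$, and put $p_i=\omega(U'',U_i;v)$. Then $\omega(U_i,U;v)=\sum_{j\ne i}p_j/\sin^4\theta_{ij}$, so the entry of $LK$ is $\sum_{i\ne j}m_ip_j/\sin^4\theta_{ij}$. If $p_i\ne0$, then some root in $U_i\setminus U''$ is not orthogonal to $v$. So $v$ and $z_i$ lie in the same component of $U_i$, and $\omega(U_i,U;v)=\omega_i$. The entry of $(K+L)L$ is therefore
\[
\sum_ip_i(k_i+\omega_i)=\sum_{i\ne j}\frac{p_im_j}{\sin^4\theta_{ij}},
\]
as required.

For the second relation, suppose first that the plane does not lie in one component of $U$. Then there are exactly two vectors $z_1,z_2$, and they lie in different components. Both sides give $m_1^2m_2[U,z_1]+m_1m_2^2[U,z_2]$. In the remaining case we must show that
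\begin{equation}\label{eres}
\sum_im_ik_i^2=\sum_im_i^2(k_i+5\omega_i).
\end{equation}
Put $f(\theta)=\sum_jm_j\cot(\theta-\theta_j)$. Then
\[
-f'(\theta_i+\epsilon)=m_i\epsilon^{-2}+u_0+u_1\epsilon+u_2\epsilon^2+\cdots,\qquad
u_0=\frac{m_i}3+k_i,\quad u_2=\frac{m_i}{15}+k_i+3\omega_i.
\]
Let $y$ be the normal of $U_i\lessdot U$. Up to a constant factor, $u_1$ is the inner product of $z_i$ with $\sum\beta/\ip\beta y^3$, where the sum is over the roots in $U\setminus U_i$. This vector is fixed by $W_{U_i}$, so $u_1=0$. The residue of $ff'^2$ at $\theta_i$ is then
\[
\tfrac53m_i^2u_2-m_iu_0^2=m_i^2(k_i+5\omega_i)-m_ik_i^2.
\]
The function $ff'^2$ is periodic and tends to zero as $|\operatorname{Im}\theta|\to\infty$. Its residues in a period strip thus add up to zero, which is~\eqref{eres}.
\end{proof}

We also need the parts $\xi_0$ and $\xi_1$ of degree zero in $\bF_0$ and $\bF_1$.

\begin{lemma}\label{Linit}
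Summing over the sequences $\beta_1,\dots,\beta_r$ in $\Phi$ with $s_{\beta_1}\cdots s_{\beta_r}=w$,
\[
\xi_0=\frac1{r!}\sum_{\beta_1,\dots,\beta_r}[U_0],\qquad
\xi_1=\frac1{(r+2)!}\sum_{\beta_1,\dots,\beta_r}\ \sum_{i=1}^ri(i+1)\,\kappa_i\,[U_0,y_i].
\]
\end{lemma}

\begin{proof}
The first formula holds by definition. For the second, note that appending to a sequence a root outside its span changes neither $\ker\pi$ nor the form on it. By~\eqref{eRH}, it preserves the genus and raises the rank of the product by one.

Take a factorization of $w$ of length $r+2$ with span $U_0$. Remove its last root for as long as that root is outside the span of the earlier ones, and then remove one more. Call the removed roots $\beta_i,\dots,\beta_r$, in their original order. What remains is a sequence $T'$ of length $i+1$ whose span has dimension $i$. By~\eqref{eRH}, $T'$ has genus zero and its product $w'$ has rank $i-1$. Its span is the image $V_i$ of $1-w's_{\beta_i}$. The genus of the whole factorization is in the component that contains $\beta_i$, and this component contains $y_i$.

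Conversely, let $\beta_i,\dots,\beta_r$ be any roots for which $w'=ws_{\beta_r}\cdots s_{\beta_i}$ has rank $i-1$. Then every genus zero factorization $T'$ of $w'$ with span $V_i$ arises in this way. By~\eqref{erec0}, the number of such $T'$ is $i(i+1)\kappa_i$ times the number of factorizations $w'=s_{\beta_1}\cdots s_{\beta_{i-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Put $G_a=\exp(K+aL)$. Since $K+aL$ has degree one, $D_aG_a=G_a\Delta$. So if $\xi\ne0$ is homogeneous of degree $j$, then $G_a\xi$ is the only eigenvector of $D_a$ with eigenvalue $j$ and lowest part $\xi$. Lemma~\ref{Lcomm} gives $D_{a+1}L-LD_{a+1}=L+L^2$, that is, $D_{a+1}(1+L)=(1+L)D_a$. Consequently
\[
(1+L)\,G_a=G_{a+1}.
\]
Let $\zeta=Q\xi_0$, which has degree one. By~\eqref{erec0} and Lemma~\ref{Lcomm},
\[
Q\bF_0=Q\exp(K)\xi_0=G_5\zeta.
\]
We now compute
\begin{align*}
(D_0+2)\,G_2\xi_1&=(D_2+2+2L)\,G_2\xi_1=2G_3\xi_1,& D_3G_3\xi_1&=0,\\
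(D_0+2)\,G_3\zeta&=(D_3+2+3L)\,G_3\zeta=3G_4\zeta,& D_3G_4\zeta&=(D_4+L)\,G_4\zeta=G_5\zeta.
\end{align*}
So $G_2\xi_1+\frac16G_3\zeta$ satisfies the recurrence of Proposition~\ref{Prec}. A solution is determined by its part of degree zero, because $\Delta(\Delta+2)$ is invertible in positive degrees. Hence
\begin{equation}\label{esol}
\bF_1=\exp(K+2L)\,\xi_1+\tfrac16\exp(K+3L)\,Q\,\xi_0.
\end{equation}

Take the part of degree $d$, and insert Lemma~\ref{Linit}. Each operator is a sum over one new root, and these roots $\beta_{r+1},\dots,\beta_\ell$ complete a frame. In the first term of~\eqref{esol}, the root $\beta_j$ has weight $(b_{jj}^2+2b_{ij}^2)/b_{jj}^4$. In the second, $\beta_{r+1}$ has weight $\kappa_{r+1}/b_{r+1,r+1}^2$, and each later $\beta_j$ has weight $(b_{jj}^2+3b_{r+1,j}^2)/b_{jj}^4$. The exponentials supply the factors $1/d!$ and $1/(d-1)!$. This gives the stated formula.

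Every spanning factorization generates a reflection subgroup of rank $\ell$ that contains $w$. So does every sequence $(\beta_1,\dots,\beta_\ell,\gamma)$ in the expanded formula, and its weight does not depend on the ambient group. The formula holds in each of these subgroups. The statement about full factorizations follows by induction on the order of the group.
\end{proof}

\section{The proof of Theorem~\ref{Thigh}}\label{Shigh}

We use a symmetry of Molien series. For the symmetric group it is the framing symmetry of the Mari\~no--Vafa formula~\cite{LLZ}.

Let $P(q)=q^{|\Phi|}P(q^{-1})$ be the Poincar\'e polynomial of $W$. The fake degrees $R_\chi(q)$ of the irreducible characters $\chi$ are given by
\[
\frac{(1-q)^\ell}{\det(1-qw)}=\frac1{P(q)}\sum_\chi\chi(w)R_\chi(q).
\]
Put $n_\chi=\sum_{\beta\in\Phi}\big(1-\chi(s_\beta)/\chi(1)\big)$. Expansion at $q=1$ gives $R_\chi(1)=\chi(1)$ and $R'_\chi(1)=\chi(1)n_\chi/2$. It is known that there is a permutation $\chi\mapsto\chi^\dagger$ of the irreducible characters such that
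\[
R_{\chi^\dagger}(q)=q^{n_\chi}R_\chi(q^{-1}).
\]
This was observed for Weyl groups by Beynon and Lusztig~\cite{BL}, and proved uniformly for finite Coxeter groups by Opdam~\cite{O}. Comparing values and derivatives at $q=1$ shows that the permutation preserves $\chi(1)$ and $n_\chi$.

Put $q=e^z$ and sum over all sequences $T$ of reflections, writing $k$ for the length of $T$. This gives
\[
\sum_T\frac{t^k}{k!}\,\frac{(1-q)^\ell}{\det(1-qw_T)}=\frac1{P(q)}\sum_\chi\chi(1)\,e^{t(|\Phi|-n_\chi)}R_\chi(q).
\]
By the facts just quoted, this power series is invariant under $(t,z)\mapsto(t-z,-z)$. The same holds for each group $W_U$, and the term of $T$ is unchanged when $V$ is replaced by a flat that contains $U_T$. By induction on $\ell$, the series $\mathcal G(t,z)$ formed by the spanning sequences is also invariant.

Let $\mathcal G_{2p}$ be the homogeneous part of $\mathcal G$ of degree $2p$. It is invariant under $(t,z)\mapsto(z-t,z)$, so $\mathcal G_{2p}(t,1)$ is a polynomial in $t(1-t)$ of degree at most $p$. Only sequences with $w_T=1$ contribute to $\mathcal G(t,0)$, so the coefficient of $t^{2p}$ is $F_g(1)$. Thus the coefficient of $(t(1-t))^p$ is $(-1)^pF_g(1)$.

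On the other hand, Lagrange inversion gives, for $k\ge1$,
\[
t^k=\sum_{j\ge k}\frac kj\binom{2j-k-1}{j-1}\big(t(1-t)\big)^j.
\]
Substitute this in $\mathcal G_{2p}(t,1)$, take the coefficient of $(t(1-t))^p$, and group the sequences by product and genus. This gives Theorem~\ref{Thigh}. \qed

\appendix
\section{Explicit results}

\paragraph{Parabolic Coxeter elements.}
Let $w$ be a Coxeter element of $W_{U_0}$, and let $h_C$ be the Coxeter number of the component $C$ of $U_0$. By~\cite{CS}, the initial values in~\eqref{esol} are
\[
F_0(U_0)=\prod_C\frac{h_C^{\dim C}}{|W_C|},\qquad F_1(U_0,C)=\frac{h_C^2\dim C}{24}\,F_0(U_0).
\]

\paragraph{The symmetric group.}
Every element is of the kind just considered, and the flats are set partitions. When blocks of sizes $a$ and $b$ are merged, $\kappa=a^2b^2/(a+b)$. The value of $\omega$ is $\kappa b/(a+b)$ on the first block, $\kappa a/(a+b)$ on the second, and $0$ on the others. For cycle type $(a,b)$, with $n=a+b$, equation~\eqref{esol} gives
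\[
\frac{F_1(w)}{F_0(w)}=\frac{a^3-a^2}{24}\Big(1+\frac{2b}n\Big)+\frac{b^3-b^2}{24}\Big(1+\frac{2a}n\Big)+\frac{a^2b^2}{6n}=\frac{n(n^2-n-ab)}{24}.
\]
This is the case $m=2$ of~\eqref{eGJV}.

\paragraph{The dihedral group $I_2(m)$.}
For the step from a root line to the plane, $\kappa=(m^2-1)/6$ and $\omega=(m^2-1)(m^2-4)/90$. So $\kappa+3\omega=(m^4-1)/30$, and Corollary~\ref{Cid} gives $c_1(1)=m^5-m$. This can also be seen directly.

\paragraph{The group $H_3$.}
For the step from a flat $U$ of dimension two to $V$, the values are as follows.
\[
\begin{array}{c|c|c|c}
W_U&\text{number of flats}&\kappa&\omega\\ \hline
I_2(5)&6&25/2&25/2\\
A_2&10&45/2&99/2\\
A_1\times A_1&15&65/2&112\pm16\sqrt5
\end{array}
\]
Corollary~\ref{Cid} gives
\[
c_1(1)=\frac{8!}{48}\Big(30\cdot\frac{104}5\cdot50+30\cdot\frac83\cdot171+15\cdot\frac12\cdot737\Big)=42342300.
\]
As a check, the character table gives $(15^8+18\cdot5^8+25\cdot3^8)/60=42834765$ factorizations of the identity into eight reflections. Of these, $15+15(2^7-2)+10(3^7-3)+6(5^7-5)=492465$ are not spanning, which leaves $42342300$.

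\end{document}
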